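\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Sign changes and the Riesz projection]{Sign changes and the Riesz projection \\
on the infinite polytorus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof that the Riesz projection on the infinite polytorus is unbounded from $L^q$ to $L^p$ whenever $2<p\leq q\leq\infty$. This theorem of Konyagin, Queff\'elec, Saksman and Seip contains Brevig's earlier bound $3.31138\ldots$ for the critical exponent. Our counter-examples are explicit trigonometric polynomials with coefficients $\pm1$, and checking them requires only the parallelogram law and the inequalities of H\"older and Minkowski.
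\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Write $\mathbb{T}$ for the unit circle with normalised arc length, and $\mathbb{T}^\infty$ for the product of countably many copies of this probability space. Functions of finitely many variables will be regarded as functions on $\mathbb{T}^\infty$, and $\|\cdot\|_p$ stands for the norm of $L^p(\mathbb{T}^\infty)$. As $\alpha$ runs through the finitely supported sequences of integers, the monomials $z^\alpha = z_1^{\alpha_1}z_2^{\alpha_2}\cdots$ form an orthonormal basis of $L^2(\mathbb{T}^\infty)$. The Riesz projection is the orthogonal projection given by
\[Pz^\alpha =
\begin{cases}
	z^\alpha & \text{if no exponent $\alpha_j$ is negative}, \\
	0 & \text{otherwise}.
\end{cases}\]
This note concerns a problem posed by Marzo and Seip \cite{MS11}.
\begin{question}
	For which $p$ is $P$ bounded from $L^\infty(\mathbb{T}^\infty)$ to $L^p(\mathbb{T}^\infty)$?
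\end{question}

Let $p_\infty$ be the supremum of these exponents, so that $p_\infty\geq2$ by orthogonality. Marzo and Seip found that $p_\infty\leq3.67632$, and Brevig \cite[Thm.~1]{Brevig19} lowered the bound to $3.31138\ldots$. More generally, he proved \cite[Thm.~3]{Brevig19} that $P$ is unbounded from $L^q(\mathbb{T}^\infty)$ to $L^p(\mathbb{T}^\infty)$ if $2\leq p\leq q\leq\infty$ and
\begin{equation}\label{eq:brevig}
	{\Gamma\left(1+\frac{p}{2}\right)}^\frac{1}{p} {\Gamma\left(1+\frac{r}{2}\right)}^\frac{1}{r}>1, \qquad \text{where } \frac{1}{q}+\frac{1}{r}=1.
\end{equation}
The complete answer is due to Konyagin, Queff\'elec, Saksman and Seip \cite{KQSS22}. Our purpose is to prove it in a simpler way.

\begin{theorem}\label{thm:main}
	If $2<p\leq q\leq\infty$, then $P$ is unbounded from $L^q(\mathbb{T}^\infty)$ to $L^p(\mathbb{T}^\infty)$. In particular, $p_\infty=2$.
\end{theorem}

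\begin{remark}
	Theorem~\ref{thm:main} contains both of the results quoted from \cite{Brevig19}, because \eqref{eq:brevig} forces $p>2$. Indeed, $1\leq r\leq2$, and $\Gamma\leq1$ on $[1,2]$ by convexity, so neither factor in \eqref{eq:brevig} exceeds $1$ when $p=2$. The dual Khintchine inequality \cite[Thm.~2]{Brevig19} is a separate statement, which we neither use nor reprove.
\end{remark}

We know of three earlier routes to the bound $p_\infty\leq3.31138\ldots$. Brevig obtains his counter-example from the Hahn--Banach theorem, computes the dual norm of $z_1+\cdots+z_d$ by symmetrisation, and then applies the central limit theorem. Brevig, Llinares and Seip \cite[Thm.~3]{BLS} expand the norms of a two-variable example to fourth order in a small parameter, which leads to $p_\infty\leq3$. The argument in \cite{KQSS22}, the only one of the three to reach the exponent $2$, uses duality and a transference from convex polytopes to reduce the problem to the lower estimate of Ilyin and Babenko for spherical Lebesgue constants. In each case it is first shown that $P$ is not a contraction, and unboundedness follows by taking tensor powers.

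The proof below needs no duality, no asymptotic analysis and no separate tensor power step. We start from a Rudin--Shapiro polynomial in $d$ variables, which has coefficients $\pm1$ and is of size at most $2^{(d+1)/2}$. We then insert one extra variable for each minus sign, in such a way that the operator $2P-I$ turns all the minus signs into plus signs. The result is in effect the product $(1+z_1)\cdots(1+z_d)$, whose $L^p$ norm is exponentially larger than $2^{d/2}$ when $p>2$.

The ingredients are known. The recursion of Shapiro \cite{Shapiro51} and Rudin \cite{Rudin59}, and the comparison of the resulting polynomial with the one having only plus signs, are classical. The device of encoding a linear inequality on the frequencies by an extra variable comes from \cite[Sec.~2]{KQSS22}. The inequality we encode, which cuts a single vertex off the cube $\{0,1\}^d$, appears in Jeroslow \cite{Jeroslow75}. Ma, Lu and Zu \cite[Lem.~3.1 and Thm.~3.2]{MLZ} have recently combined these last two ideas, with the same substitution as ours, to study local unconditional structure in Hardy spaces of Dirichlet series. What we add is the observation that this substitution, applied to the Rudin--Shapiro signs, gives Theorem~\ref{thm:main} at once.

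Since the examples are explicit, they also say something in finite dimensions. Let $\mathfrak{p}_n$ be the supremum of the $p$ such that $\|P\psi\|_p\leq\|\psi\|_\infty$ for every $\psi$ in $L^\infty(\mathbb{T}^n)$. It is pointed out in \cite{BLS} that the argument of \cite{KQSS22} yields no effective upper bound for $\mathfrak{p}_n$. Ours gives the following.

\begin{theorem}\label{thm:finite}
	If $d\geq15$ and $n\geq d+2^d$, then $\mathfrak{p}_n\leq 2d/(d-14)$. Consequently, $\mathfrak{p}_n=2+O(1/\log n)$ as $n\to\infty$.
\end{theorem}

Section~\ref{sec:signs} contains the whole proof of Theorem~\ref{thm:main}, and Theorem~\ref{thm:finite} is deduced in Section~\ref{sec:finite}.

\section{Sign changes on $\mathbb{T}^\infty$} \label{sec:signs}
We first recall the Rudin--Shapiro construction, in the standard form where each step uses a new variable.

\begin{lemma}\label{lem:RS}
	For every $d\geq1$ there are signs $\varepsilon_\alpha=\pm1$ such that the polynomial
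	\[f(z)=\sum_{\alpha\in\{0,1\}^d}\varepsilon_\alpha z^\alpha\]
	satisfies $|f|\leq2^{(d+1)/2}$ on $\mathbb{T}^d$.
\end{lemma}
\begin{proof}
	Put $f_0=g_0=1$ and
	\[f_j=f_{j-1}+z_jg_{j-1},\qquad g_j=f_{j-1}-z_jg_{j-1}.\]
	By induction, $f_j$ and $g_j$ are both of the form $\sum_{\alpha\in\{0,1\}^j}\pm z^\alpha$. The parallelogram law gives $|f_j|^2+|g_j|^2=2(|f_{j-1}|^2+|g_{j-1}|^2)$ on the torus, so $|f_d|^2+|g_d|^2=2^{d+1}$. Take $f=f_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The norms increase with the exponent, so we may assume that $2<p<q=\infty$. Fix $d$, take $f$ from Lemma~\ref{lem:RS}, and let $B$ be the set of $\beta$ in $\{0,1\}^d$ with $\varepsilon_\beta=-1$. Besides $z_1,\ldots,z_d$, we use one further coordinate of $\mathbb{T}^\infty$ for each $\beta$ in $B$, and call it $w_\beta$. The number of places in which two elements $\alpha$ and $\beta$ of $\{0,1\}^d$ differ is
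	\begin{equation}\label{eq:distance}
		\delta(\alpha,\beta)=\sum_{j=1}^d\beta_j+\sum_{j=1}^d(1-2\beta_j)\alpha_j.
	\end{equation}
	Our counter-example is
	\[\psi=\sum_{\alpha\in\{0,1\}^d}\varepsilon_\alpha m_\alpha,\qquad\text{where}\qquad m_\alpha=z^\alpha\prod_{\beta\in B}w_\beta^{\delta(\alpha,\beta)-1}.\]

	Since $\delta(\alpha,\beta)\geq1$ unless $\alpha=\beta$, the monomial $m_\alpha$ has a negative exponent if and only if $\alpha$ is in $B$. Thus $P$ removes exactly the terms of $\psi$ that carry a minus sign, and $2P\psi-\psi=\sum_\alpha m_\alpha$. Moreover, \eqref{eq:distance} shows that $m_\alpha=m_0\zeta^\alpha$, where $\zeta_j=z_j\prod_{\beta\in B}w_\beta^{1-2\beta_j}$. Hence
	\[\psi=m_0f(\zeta)\qquad\text{and}\qquad 2P\psi-\psi=m_0\prod_{j=1}^d(1+\zeta_j).\]
	Here $|m_0|=1$, and for fixed $w$ the map $z\mapsto\zeta$ is a rotation of $\mathbb{T}^d$. It follows that $0<\|\psi\|_\infty\leq2^{(d+1)/2}$ and, on integrating first in $z$, that
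	\[\|1+z_1\|_p^d=\|2P\psi-\psi\|_p\leq2\|P\psi\|_p+\|\psi\|_\infty.\]
	Dividing by $\|\psi\|_\infty$, we arrive at
	\begin{equation}\label{eq:growth}
		1+2\,\frac{\|P\psi\|_p}{\|\psi\|_\infty}\geq\frac{1}{\sqrt{2}}\left(\frac{\|1+z_1\|_p}{\sqrt{2}}\right)^d.
	\end{equation}
	As $p>2$ and $|1+z_1|$ is not constant, H\"older's inequality is strict and gives $\|1+z_1\|_p>\|1+z_1\|_2=\sqrt{2}$. The right hand side of \eqref{eq:growth} therefore tends to infinity with $d$.
\end{proof}

\begin{remark}
	The mechanism is already visible for $d=2$, where $f(z)=1+z_1+z_2-z_1z_2$ and there is a single extra variable $w$. In this case
	\[\psi=w+z_1+z_2-z_1z_2\overline{w}\qquad\text{and}\qquad 2P\psi-\psi=w(1+z_1\overline{w})(1+z_2\overline{w}).\]
\end{remark}

\section{Finitely many variables} \label{sec:finite}
The polynomial $\psi$ above involves at most $d+2^d$ variables, so it remains only to find a $p$ for which the right hand side of \eqref{eq:growth} exceeds $3$.

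\begin{proof}[Proof of Theorem~\ref{thm:finite}]
	Set $p=2d/(d-14)$ and $h=1+z_1$, so that $\|h\|_1=4/\pi$ and $\|h\|_2=\sqrt{2}$. By H\"older's inequality, $\|h\|_2^{2p-2}\leq\|h\|_1^{p-2}\|h\|_p^p$. Since $d(1-2/p)=14$, this yields
	\[\left(\frac{\|h\|_p}{\|h\|_2}\right)^d\geq\left(\frac{\|h\|_2}{\|h\|_1}\right)^{14}=\left(\frac{\pi^2}{8}\right)^7=4.34\ldots>3\sqrt{2}.\]
	Now \eqref{eq:growth} shows that $\|P\psi\|_p>\|\psi\|_\infty$. The same then holds for every larger exponent, whence $\mathfrak{p}_n\leq p$. For the last assertion, choose the largest $d$ with $d+2^d\leq n$ and recall that $\mathfrak{p}_n\geq2$.
\end{proof}

We do not claim that this rate is sharp. It is conjectured in \cite{BLS} that $\mathfrak{p}_n=2+2/n$, and the lower bound $\mathfrak{p}_n\geq2+2/n$ follows by combining \cite[Lem.~10]{BLS} with the one-variable results of \cite{MS11} and of Fu and Li \cite{FL}.

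\end{document}
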